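\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\H{{\mathbb H}}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\vep}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Instant fattening for horizontal curvature flow]{Instant fattening of smooth surfaces under horizontal curvature flow in the Heisenberg group and in contact three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

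\begin{abstract}
We show that horizontal mean curvature flow in the first Heisenberg group is ill-posed for smooth closed surfaces. We exhibit an explicit smooth embedded sphere whose level set evolution has interior points at every small positive time. The same happens in every three-dimensional contact sub-Riemannian manifold, and the boundary of any smooth bounded domain can be made to behave in this way by an isotopy with arbitrarily small support. The results hold for every viscosity solution and do not require a comparison principle. The proof combines a maximum principle on horizontal segments, which keeps a segment of the initial surface in place, with a barrier showing that the enclosed open set moves away from that segment.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
This paper addresses the question whether a smooth closed surface in the first Heisenberg group $\H$ determines its motion by horizontal curvature, at least for a short time. We show that it need not.

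We first recall the setting. The group $\H$ is $\R^3$ with the product
\[
(x,y,z)\cdot(x',y',z')=\Big(x+x',\,y+y',\,z+z'+\tfrac12(xy'-x'y)\Big).
\]
The left-invariant fields $X_1=\partial_x-\frac y2\partial_z$ and $X_2=\partial_y+\frac x2\partial_z$ are an orthonormal frame of the horizontal distribution. We write $\nabla_H$, $\dive_H$ and $(\nabla_H^2\,\cdot\,)^\star$ for the associated gradient, divergence and symmetrized Hessian. The level set equation of horizontal curvature flow is
\begin{equation}\label{mcf}
u_t=|\nabla_H u|\dive_H\left(\frac{\nabla_H u}{|\nabla_H u|}\right),\qquad u(\cdot,0)=u_0.
\end{equation}
Let $E_0$ be a bounded open set with smooth boundary. A \emph{defining function} of $E_0$ is a continuous function $u_0$ that is negative in $E_0$ and positive outside $\ol{E_0}$. Following \cite{CGG,ES}, the evolution of $\partial E_0$ is defined as
\[
\Gamma_t=\{u(\cdot,t)=0\},
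\]
where $u$ is a viscosity solution of \eqref{mcf}. The surface is said to \emph{fatten} if some $\Gamma_t$ has interior points. Fattening expresses the nonuniqueness of the moving surface \cite{BSS}, and it is a separate issue from the uniqueness of the function $u$.

In Euclidean space, the level set evolution of a smooth closed hypersurface is the classical one up to the first singular time \cite{ES}. Smooth closed embedded plane curves therefore never fatten, by Grayson's theorem \cite{Gr}. Smooth embedded spheres in $\R^3$ never fatten either \cite{BK}. Evans and Spruck conjectured that no smooth closed hypersurface does. This was disproved by Ilmanen and White \cite{IW} with surfaces of high genus that fatten at their first singularity; see also \cite{Ke}.

Less is known in $\H$, where the equation is singular at the characteristic points of a surface, that is, the points at which the tangent plane is horizontal. Capogna and Citti \cite[Section 5]{CC} constructed continuous solutions of \eqref{mcf} for smooth data that are constant outside a compact set. A stochastic construction is given in \cite{DDR}, and a variational scheme in \cite{CNP}. The uniqueness of $u$ is studied in \cite{CC,FLM,BC}. Assuming the comparison principle, Kijowski, Liu, Zhang and Zhou \cite{KLZZ} proved that the flow preserves horizontal convexity for a class of star-shaped sets. Bombardieri, Fogagnolo and Franceschi \cite{BFF} recently obtained non-fattening evolutions of strictly mean convex surfaces that are noncharacteristic, and of a class of axisymmetric ones. As far as we know, no smooth closed surface in $\H$ had been shown to fatten at any time.

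\subsection{Instant fattening of a smooth sphere}
Fix a smooth function $R:\R\to\R$ that equals $(1+x^2)^2$ for $|x|\le2$, is positive for $|x|<5/2$, is negative for $|x|>5/2$, and has simple zeros at $\pm5/2$. For $b>0$ let
\begin{equation}\label{Eb}
E_b=\big\{(2by+1-x^2)^2+(2bq-2x)^2<R(x)\big\},\qquad\text{where } q=\frac{xy}2-z.
\end{equation}
A polynomial diffeomorphism of $\R^3$ takes $E_b$ to a solid of revolution. In particular $\partial E_b$ is a smooth embedded sphere.

\begin{thm}[Instant fattening in the Heisenberg group]\label{main}
There exists $b_0>0$ with the following property. Let $b\ge b_0$, and let $u$ be any viscosity solution of \eqref{mcf} whose initial value is a defining function of $E_b$. Then there exists $t_0>0$ such that, for every $0<t<t_0$, the set $\Gamma_t$ contains a Euclidean ball of radius $e^{-12/t}$.
\end{thm}

Thus two Euclidean facts fail in $\H$: spheres can fatten, and smoothness of the initial surface does not delay fattening. The theorem has the following consequence for the initial value problem.

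\begin{cor}[Instability and nonuniqueness]\label{cor}
In Theorem \ref{main}, suppose that $u_0$ is smooth, is constant outside a compact set, and has $0$ as a regular value.
\begin{enumerate}
\item[(a)] The surfaces $\{u_0=\pm c\}$ converge smoothly to $\partial E_b$ as $c\to0$. Nevertheless, for $0<t<t_0$ the region $\{|u(\cdot,t)|<c\}$ between their evolutions has volume at least $e^{-36/t}$ for every $c>0$.
\item[(b)] The indicator functions of $\{u<0\}$ and $\{u\le0\}$ are discontinuous viscosity solutions of the equation in \eqref{mcf}. They have the same upper and lower semicontinuous envelopes at $t=0$, and they differ on a ball at every time $0<t<t_0$.
\end{enumerate}
\end{cor}

\subsection{Extension to contact sub-Riemannian manifolds}
Let $\M$ be a smooth three-manifold with a contact distribution, a smooth metric on this distribution, and a smooth volume. Equation \eqref{mcf} makes sense on $\M$, with the divergence taken with respect to that volume. An important example is the roto-translation group, where the flow appears in the model of perceptual completion of Citti and Sarti \cite{CS}.

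\begin{thm}[Instant fattening in contact three-manifolds]\label{main2}
Let $E_0\subset\M$ be a relatively compact open set with smooth boundary, and let $O$ be any open set meeting $\partial E_0$. There is a smooth isotopy supported in $O$ that takes $E_0$ to a set $\tilde E_0$ with the following property. For every viscosity solution of \eqref{mcf} whose initial value is a defining function of $\tilde E_0$, the set $\Gamma_t$ contains a ball of radius $e^{-C/t}$ for some $C>0$ and all small $t>0$.
\end{thm}

We now describe the mechanism. For $|x|\le2$ the set $E_b$ is given by $F_b<0$, where
\begin{equation}\label{Fb}
F_b=(1-x^2)y-2xq+b(y^2+q^2).
\end{equation}
Its boundary contains the horizontal segment
\[
S=\{|x|\le1,\ y=q=0\}.
\]
The endpoints of $S$ are characteristic saddle points of opposite orientation. In contact topology such a configuration is known as a retrograde connection \cite{Gi}. A maximum principle on horizontal segments shows that the saddles stay in $\Gamma_t$ for a while. It then shows that $S$ does too, and that a solid region adjacent to $S$ stays in $\{u\le0\}$.

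The open set $E_b$ has no such support. Along a horizontal curve parametrized by $x$ we have $y=q'$, so $F_b\ge((1-x^2)q)'$, and the right side has integral zero over $[-1,1]$. Hence no such curve runs inside $E_b$ from $x=-1$ to $x=1$. The main work is to prove that $\{u<0\}$ does withdraw from the midpoint of $S$. There it is subject to competing influences from the two saddles, both of size about $e^{-1/(4t)}$, and we need a barrier that compares them up to a constant factor. The region left behind lies in $\Gamma_t$.

Some of these steps have precedents. Our maximum principle on segments is a parabolic counterpart of the sufficient condition for horizontal quasiconvexity in \cite[Theorem 3.8]{KLZZ}, and its test function is a modification of the one used there. The segment $S$ acts like an obstacle, and obstacles are known to cause fattening in Euclidean space \cite{Me}. The final detachment is modeled on the equation $\varrho_t=\varrho\varrho_{qq}$, whose zeros are a known source of nonuniqueness \cite{DL,BDU}.

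Section \ref{sec:mp} contains two maximum principles. The barrier is constructed in Section \ref{sec:barrier}, and the results above are proved in Section \ref{sec:fat}.

\subsection{Notations}
We write $a_\pm=\max\{\pm a,0\}$, and $\eta^\perp=(-\eta_2,\eta_1)$ for $\eta\in\R^2$. A dot denotes differentiation with respect to arclength. The positive constants $c$ and $C$ may change from line to line. Subscripts, as in $C_A$ or $O_A(\cdot)$, indicate dependence on a parameter.

\section{Maximum principles for segments and graphs}\label{sec:mp}

\subsection{Lines and adapted coordinates}
All our arguments are local. In an orthonormal horizontal frame $X_1,X_2$, equation \eqref{mcf} reads
\[
u_t=\la(\nabla_H^2u)^\star\eta,\eta\ra+X_0u,\qquad |\eta|=1,\quad\la\nabla_Hu,\eta\ra=0,
\]
where $X_0=\sum_i(\dive X_i)X_i$. We use only that $X_0$ is a smooth horizontal field. In $\H$ it vanishes.

\begin{defi}[Viscosity solutions]\label{def sol}
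A locally bounded upper semicontinuous function $u$, defined for $t\ge0$, is a \emph{subsolution} if the following holds. Whenever $\psi\in C^2$ and $u-\psi$ has a local maximum at a point with $t>0$, there is a unit vector $\eta\in\R^2$ such that, at this point,
\[
\la\nabla_H\psi,\eta\ra=0,\qquad \psi_t\le\la(\nabla_H^2\psi)^\star\eta,\eta\ra+X_0\psi.
\]
A continuous function $u$ is a \emph{viscosity solution} if $u$ and $-u$ are subsolutions. A locally bounded function $u$ is a \emph{discontinuous viscosity solution} if the upper semicontinuous envelopes of $u$ and $-u$ are subsolutions.
\end{defi}

This is the usual definition through the envelopes of the operator, as in \cite{CIL} and \cite[Definition 4.1]{KLZZ}.

A \emph{line} is a unit speed curve $\gamma$ solving
\[
\dot\gamma=\eta_1X_1+\eta_2X_2,\qquad\dot\eta=\la X_0,\eta^\perp\ra\eta^\perp,
\]
where $X_0$ is identified with its pair of components. A \emph{segment} is a compact arc of a line. In $\H$ these are the usual horizontal lines and segments. Along a line,
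\[
\dot\psi=\la\nabla_H\psi,\eta\ra,\qquad
\ddot\psi=\la(\nabla_H^2\psi)^\star\eta,\eta\ra+\la X_0,\eta^\perp\ra\la\nabla_H\psi,\eta^\perp\ra.
\]
The subsolution condition therefore says that there is a line through the maximum point along which, at that point,
\begin{equation}\label{sub}
\dot\psi=0\qquad\text{and}\qquad\psi_t\le\ddot\psi.
\end{equation}

\begin{defi}[Adapted coordinates]
Coordinates $(x,y,q)$ on a neighborhood of a box $[-\ell,\ell]\times[-\delta,\delta]^2$ are \emph{adapted} to the segment $\{|x|\le\ell,\ y=q=0\}$ if
\begin{enumerate}
\item[(i)] the horizontal distribution is the kernel of $dq-y\,dx$;
\item[(ii)] the curves $x\mapsto(x,0,q)$ are lines;
\item[(iii)] the curves $y\mapsto(x,y,q)$ are lines up to parametrization.
\end{enumerate}
Arcs of the curves in (iii) are called \emph{$y$-segments}.
\end{defi}

In $\H$ the coordinates $(x,y,xy/2-z)$ satisfy (i)--(iii) globally. By left translations and rotations, every segment of $\H$ has adapted coordinates.

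\begin{lem}[Existence of adapted coordinates]\label{lem coord}
Every point of $\M$ has a neighborhood in which all segments of sufficiently small length have adapted coordinates.
\end{lem}
\begin{proof}
Take a field $Z$ transversal to the distribution. Given a line with initial data $(p,\eta)$, let $\gamma_q$ be the line with initial data $(e^{qZ}p,\eta)$. The vector $\partial_q\gamma_q(x)$ is transversal to the distribution for small $|x|$ and $|q|$, locally uniformly in $(p,\eta)$. Let $\Phi(x,r,q)$ be the point at signed arclength $r$ on the line that leaves $\gamma_q(x)$ perpendicularly to $\gamma_q$. Then $\Phi$ is a chart near a short arc of $\gamma_0$. The field $\partial_r$ is horizontal, and $\partial_x$ is horizontal on $\{r=0\}$. Hence the distribution is the kernel of $dq-y\,dx$ for a smooth function $y$ vanishing on $\{r=0\}$. The contact condition says that $\partial_ry\neq0$, so $y$ can replace $r$ as a coordinate.
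\end{proof}

In a box of adapted coordinates, every line satisfies
\begin{equation}\label{lines}
\dot q=y\dot x,\qquad|\dot x|+|\dot y|+|\ddot x|\le C,\qquad|\dot x^2-1|+|\ddot y|\le C(|y|+|\dot y|).
\end{equation}
Indeed, all these quantities are smooth functions on the compact bundle of unit horizontal vectors over the box. By (ii), $\dot x^2-1$ and $\ddot y$ vanish on the regular level set $\{y=\dot y=0\}$.

\subsection{A maximum principle on segments}
As shown in \cite[Example 3.10]{KLZZ}, the envelope of the operator loses information at points where the horizontal gradient vanishes. We deal with these points by making the test function very concave at $y=0$ and restoring its growth over many scales.

\begin{lem}[Maximum principle on segments]\label{lem seg}
Let $u$ be a subsolution and let $\gamma$ be a segment with adapted coordinates. Suppose that $u\le0$ on $\gamma$ at $t=0$, and at both endpoints of $\gamma$ for $0\le t<T$. Then $u\le0$ on $\gamma\times[0,T)$.
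\end{lem}
\begin{proof}
Otherwise $w=u-\alpha/(T-t)$ is positive somewhere on $\gamma\times(0,T)$ for some $\alpha>0$. Let $\Pi=\{|x|\le\ell,\ y=0,\ |q|\le\delta\}\times[0,T)$. The points of the faces $t=0$, $|x|=\ell$, $|q|=\delta$ of $\Pi$ at which $w\ge0$ form a compact set on which $q\ne0$. We can therefore fix $N\geq 1$ such that $w-Nq^2<0$ on these faces. The maximum of $w-Nq^2$ over $\Pi$ is positive.

For $K,\kappa,\vep>0$ put
\[
\Theta(\varrho)=\int_0^\varrho\big(\kappa\log(1+\varrho'/\vep)-K\big)\,d\varrho',\qquad f=Nq^2+\Theta(y^2/2).
\]
Then
\begin{equation}\label{Theta}
0\le\varrho\,\Theta''\le\kappa,\qquad-K\varrho\le\varrho\,\Theta'\le\Theta+\kappa\varrho,\qquad \Theta\geq -K\varrho,
\end{equation}
and $\Theta\to\infty$ as $\vep\to0$, uniformly on compact subsets of $(0,\infty)$. Take a maximum point of $w-f$ over the product of the box with $[0,T)$. The maximum value is at least $\max_\Pi(w-Nq^2)$. Hence $y\to0$ at these points as $\vep\to0$. By upper semicontinuity, $\Theta(y^2/2)\to0$ as well, and the points accumulate only at maximum points of $w-Nq^2$ on $\Pi$. They are thus interior for small $\vep$, and $y^2\Theta'\to0$ by \eqref{Theta}.

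By \eqref{sub} there is a line with $\dot f=0$ and $\ddot f\ge\alpha/T^2$ at the maximum point. We have
\begin{align*}
\dot f&=y\,(2Nq\dot x+\Theta'\dot y),\\
\ddot f&=\dot y\,(2Nq\dot x+\Theta'\dot y)+y\,\big(2Ny\dot x^2+2Nq\ddot x+\Theta''y\dot y^2+\Theta'\ddot y\big).
\end{align*}
If $y=0$, then $\ddot f=2Nq\dot x\dot y-K\dot y^2\le CN^2/K$. If $y\neq0$, then $2Nq\dot x+\Theta'\dot y=0$. In this case $|\Theta'\dot y|\le CN$, and \eqref{lines} gives
\[
\ddot f\le C\big(N|y|+y^2\Theta''+y^2|\Theta'|\big)\le C\kappa+o(1)\qquad\text{as }\vep\to0.
\]
For $K$ large and $\kappa$ small, both cases contradict $\ddot f\ge\alpha/T^2$.
\end{proof}

\subsection{A maximum principle above graphs}
We next consider graphs $y=\varphi(x,q,t)$ in adapted coordinates. Write
\[
X=\partial_x+y\,\partial_q,\qquad D=\partial_x+\varphi\,\partial_q,\qquad\mathcal K\varphi=X^2\varphi+\varphi_q\,X\varphi.
\]
On the graph, $X\varphi=D\varphi$ and $\mathcal K\varphi=D^2\varphi:=D(D\varphi)$. Let $f=\varphi-y$. At a point of a line where $\dot f=0$ we have $\dot y=\dot x\,X\varphi$ and $\ddot f=\dot x^2\mathcal K\varphi+\ddot x\,X\varphi-\ddot y$. So \eqref{lines} yields
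\begin{equation}\label{graph}
\ddot f\le\mathcal K\varphi+C_0\,(|y|+|X\varphi|)(1+|\mathcal K\varphi|),
\end{equation}
where $C_0$ depends only on the coordinates. We keep $C_0$ fixed from now on.

\begin{defi}[Barriers]
Let $\Omega\subset(-\ell,\ell)\times(-\delta,\delta)\times(0,T)$ be open. A continuous function $\varphi:\ol\Omega\to(-\delta,\delta)$ is a \emph{barrier} if it is smooth in $\Omega$ and satisfies there
\begin{equation}\label{barrier}
\varphi_t-D^2\varphi>C_0\,(|\varphi|+|D\varphi|)(1+|D^2\varphi|).
\end{equation}
We also allow $\varphi$ to have a \emph{crease}. This is a relatively closed hypersurface of $\Omega$ near which it is given by $q=Q(x,t)$ and
\[
\varphi=Q_x+m\zeta+d\min\{\zeta,0\},\qquad\zeta=q-Q,
\]
for smooth functions $Q,m,d$ of $(x,t)$. On the crease we require \eqref{barrier} for both one-sided limits.
\end{defi}

No sign is imposed on $d$. This is possible because, at each time, the crease lifts to a horizontal curve of the graph.

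\begin{lem}[Maximum principle above a barrier]\label{lem graph}
Let $u$ be a subsolution, let $\varphi$ be a barrier, and put
\[
\mathcal B=\{(x,y,q,t):(x,q,t)\in\ol\Omega,\ t<T,\ \varphi\le y\le\delta\}.
\]
If $u\le0$ at the points of $\mathcal B$ where $(x,q,t)\in\partial\Omega$ or $y=\delta$, then $u\le0$ on $\mathcal B$.
\end{lem}
\begin{proof}
Otherwise $w=u-\alpha/(T-t)$ has a positive maximum on $\mathcal B$ for some $\alpha>0$. The maximum points form a compact set on which $y<\delta$ and $(x,q,t)\in\Omega'$, for some open $\Omega'\Subset\Omega$.

Choose a smooth function $j$ with $0\le j'\le1$ and $j(\zeta)=\min\{\zeta,0\}$ for $|\zeta|\ge1$. Near the crease, replace $\min\{\zeta,0\}$ by $\vep j(\zeta/\vep)$. For small $\vep$ this gives a smooth function $\varphi^\vep=\varphi+O(\vep)$ on $\ol{\Omega'}$. Put $f=\varphi^\vep-y$ and maximize $w-\vep^{-2}f_+^3$ over $(x,q,t)\in\ol{\Omega'}$, $|y|\le\delta$. The penalty is $O(\vep)$ on $\mathcal B$. Therefore the maximum points satisfy $f_+=O(\vep^{2/3})$ and converge, along a sequence $\vep\to0$, to a maximum point of $w$ on $\mathcal B$. In particular they are interior.

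If $f\le0$ at such a point, then \eqref{sub} gives $\alpha/(T-t)^2\le0$, which is false. So $f>0$ there, and the limit point lies on the graph of $\varphi$. By \eqref{sub} and the chain rule, there is a line with $\dot f=0$ and $f_t\le\ddot f$. Thus \eqref{graph} gives
\begin{equation}\label{contra}
\varphi^\vep_t\le\mathcal K\varphi^\vep+C_0(|y|+|X\varphi^\vep|)(1+|\mathcal K\varphi^\vep|).
\end{equation}
If infinitely many of the points lie outside the layer where $\varphi$ was modified, the limit of \eqref{contra} contradicts \eqref{barrier}.

Otherwise $|\zeta|\le\vep$, and $X\zeta=y-Q_x=O(\vep^{2/3})$. Put $\hat m=\varphi_q^\vep=m+d\,j'(\zeta/\vep)$. Since $X^2\zeta=-Q_{xx}$ and $\vep^{-1}(X\zeta)^2\to0$, we obtain
\[
X\varphi^\vep=Q_{xx}+o(1),\quad X^2\varphi^\vep=Q_{xxx}-\hat mQ_{xx}+o(1),\quad\varphi_t^\vep=Q_{xt}-\hat mQ_t+o(1).
\]
In particular $\mathcal K\varphi^\vep\to Q_{xxx}$. In the limit, \eqref{contra} becomes
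\[
Q_{xt}-\hat mQ_t-Q_{xxx}\le C_0(|Q_x|+|Q_{xx}|)(1+|Q_{xxx}|)
\]
for some $\hat m$ between $m$ and $m+d$. The two one-sided versions of \eqref{barrier} are the opposite strict inequality for $\hat m=m$ and for $\hat m=m+d$. As the left side is affine in $\hat m$, this is a contradiction.
\end{proof}

\section{A barrier between two saddle points}\label{sec:barrier}

\subsection{Construction of the barrier}
In this section $c$, $C$ and $O(\cdot)$ without subscripts refer to absolute constants. We use large parameters $A,\Lambda,M$ and small parameters $\sigma,T$, chosen in this order. Each may depend on $C_0$, $\delta$ and the preceding ones. A further parameter $v$ ranges over $[-1,1]$, and all estimates are uniform in $v$.

Set
\[
r=1+x,\qquad s=1-x,\qquad\rho=\min\{r,s\},\qquad\xi=\rho/\sqrt t,
\]
and let
\begin{align*}
\T&=\{(x,t):0<t<T,\ -1<x<1-\Lambda\sqrt t\},\\
\Omega&=\{(x,q,t):(x,t)\in\T,\ 0<q<\sigma(1-x^2)^2\}.
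\end{align*}
With $G(\rho,t)=t^2\rho^{-2}e^{-\rho^2/(4t)}$, define on $\T$
\begin{gather*}
m=\frac1s-\frac1r+\frac{At}{s^3},\qquad
Q_1=\sigma e^{v-Mr}G(r,t),\qquad Q_2=\sigma e^{-v-Mr-At/s^2}G(s,t),\\
V=\sqrt{Q_1}-\sqrt{Q_2},\qquad Q=V^2,\qquad B=Q_1+Q_2.
\end{gather*}
At $t=0$ the equation $y=mq$ describes the tangent planes of $\{F_b=0\}$ along $S$. The functions $Q_1$ and $Q_2$ represent the influence of the two endpoints of $S$. Their ratio is described by
\begin{equation}\label{omega}
\omega:=\sqrt{Q_2/Q_1}=\frac rs\exp\Big(\frac x{2t}-v-\frac{At}{2s^2}\Big).
\end{equation}
For small $T$, we have $\omega<1$ when $x\le-1/2$ and $\omega>1$ when $x\ge1/2$, and $\omega$ increases in $x$ in between. So $V(\cdot,t)$ has a single zero $x_*(t)=O(t)$ and is positive to its left. Define
\begin{equation}\label{phi}
\varphi=\begin{cases}
q\,Q_x/Q&\text{if $x<x_*(t)$ and $q\le Q$,}\\
Q_x+m(q-Q)&\text{elsewhere in $\Omega$.}
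\end{cases}
\end{equation}
Since $q>0$ in $\Omega$ and $Q(x_*(t),t)=0$, this function is smooth in $\Omega$ except for the crease $\{q=Q,\ x<x_*(t)\}$.

\begin{prop}[The main barrier]\label{prop barrier}
The parameters $A,\Lambda,M,\sigma,T$ and a constant $\kappa>0$ can be chosen so that, for all $v\in[-1,1]$, the function $\varphi$ extends to a barrier on $\ol\Omega$ with the following boundary values:
\begin{enumerate}
\item[(i)] $(1-x^2)\varphi=2xq$ where $t=0$;
\item[(ii)] $\varphi\ge0$ where $q=0$;
\item[(iii)] $\varphi\ge\kappa\sqrt q$ where $x\ge1/2$ and either $q=\sigma(1-x^2)^2$ or $s=\Lambda\sqrt t$.
\end{enumerate}
\end{prop}

Before proving this proposition, we estimate $m$ and $Q$.

\subsection{Estimates for the coefficients}
Put $m_1=m_x+m^2$ and $m_2=m_{xx}+3mm_x+m^3$.

\begin{lem}[Estimates for $m$]\label{lem m}
If $A$ is large, $\Lambda^2\ge A$ and $AT\le1$, then in $\T$
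\[
\rho|m|+\rho^2|m_1|+\rho^3|m_2|\le C,\qquad\rho^{-3}+A^{1/3}\rho^{-2}\le m_t-m_2\le2A\rho^{-3}.
\]
\end{lem}
\begin{proof}
The upper bounds follow from $At\le s^2$ and $m_t=As^{-3}$. For $x\ge0$ we have $m_t-m_2\ge(A-C)\rho^{-3}$, which gives the lower bound. For $x\le0$, the function $m+1/r$ and its first two $x$-derivatives are bounded. Hence $m_2=-6\rho^{-3}+O(\rho^{-2})$, while $m_t\ge A/8$. The lower bound now follows from $2\rho^{-3}+A/8\ge\frac32A^{1/3}\rho^{-2}$.
\end{proof}

The estimates for $Q$ involve the weight
\[
W=\frac{M\rho^2}{t^2}+\frac1{\rho t}+\frac1{\rho^3}.
\]
The identities $t^{-1}=t^{1/3}(\rho^2/t^2)^{1/3}(\rho t)^{-2/3}$ and $\rho^{-2}=t^{1/2}(\rho t)^{-1/2}\rho^{-3/2}$ show that
\begin{equation}\label{negl}
t^{-1}+\rho^{-2}\le2t^{1/3}W.
\end{equation}

\begin{lem}[Estimates for $Q$]\label{lem Q}
Let $A\ge24$. If $\Lambda$ and $M$ are large and $T$ is small, then in $\T$
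\begin{align}
|\partial_x^jQ|&\le CB\rho^{-j}(1+\xi^2)^j&&\text{for }j=1,2,3,\label{Q1}\\
Q_{xt}-Q_{xxx}-mQ_t&\ge cBW,\label{Q2}\\
Q_{xt}-Q_{xxx}-Q_xQ_t/Q&\ge cBW&&\text{for }x<x_*(t),\label{Q3}\\
Q_x-mQ&\ge0&&\text{for }x\ge x_*(t),\label{Q4}\\
Q_x-mQ&\ge cBs/t&&\text{for }x\ge1/2.\label{Q5}
\end{align}
\end{lem}

\begin{proof}
\emph{Step 1. The region $|x|\le1/2$.}
Write $Q=Q_1+Q_2-2Q_3$ with $Q_3=\sqrt{Q_1Q_2}$. Let $h_1=r^2$, $h_2=s^2$ and $h_3=1+x^2$. Then
\[
Q_i=\sigma t^2\exp\Big(a_i-Mr-\frac{h_i}{4t}\Big),
\]
where $a_i$ and its first three $x$-derivatives are $O(1)$, and $\partial_ta_i$, $\partial_{xt}a_i$ are $O(A)$. This gives \eqref{Q1} and $|mQ_t|\le CB/t^2$. For $T$ small in terms of $A$ and $M$, differentiation also gives
\[
\frac{(\partial_{xt}-\partial_x^3)Q_i}{Q_i}
=\frac{h_i'(h_i'^2-4h_i)}{64t^3}+\frac{M(3h_i'^2-4h_i)}{16t^2}+O(t^{-2}).
\]
For $i=1,2$ we have $h_i'^2=4h_i\ge1$, so the right side is at least $(M/8-C)t^{-2}$. For $i=3$ we have $h_3'^2-4h_3=-4$ and $3h_3'^2-4h_3=8x^2-4<0$, so it is at most $C(1+|x|/t)t^{-2}$. By \eqref{omega},
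\[
B/Q_3=\omega+\omega^{-1}\ge ce^{|x|/(2t)}\ge c(1+|x|/t).
\]
Consequently $Q_{xt}-Q_{xxx}\ge(M/8-C)B/t^2$. Since $W\le2M/t^2$ in this region, \eqref{Q2} follows for large $M$.

Next, $-V_x=\sqrt{Q_1}\,\big(\frac r{4t}+O(M)\big)+\sqrt{Q_2}\,\big(\frac s{4t}+O(M)\big)$, so
\begin{equation}\label{Vx}
c\sqrt B/t\le-V_x\le C\sqrt B/t.
\end{equation}
For $x\ge x_*$, both factors of $Q_x-mQ=V(2V_x-mV)$ are therefore nonpositive. This proves \eqref{Q4}. For $x<x_*$ we have $V=(1-\omega)\sqrt{Q_1}$ with $\omega<1$ and $\partial_tQ_1>0$. Moreover
\[
\omega_t\le\frac{\omega\,x_-}{2t^2}\le\frac{C\,x_-}{t^2}\,e^{x/(2t)}\le\frac Ct.
\]
Thus $V_t\ge-C\sqrt B/t$. By \eqref{Vx}, $Q_xQ_t/Q=4V_xV_t\le CB/t^2$, and \eqref{Q3} follows.

\smallskip
\emph{Step 2. Reduction for $|x|\ge1/2$.}
For $x\le-1/2$ we have $Q=Q_1(1-\omega)^2$, and for $x\ge1/2$ we have $Q=Q_2(1-\omega^{-1})^2$. In the respective parts of $\T$, the function $\omega^{\pm1}$ and each of its derivatives tend to zero faster than any power of $t$. Let $H$ stand for $Q_1$ on the left and for $Q_2$ on the right. If $\Lambda^2\ge A$ and $M^2T\le1$, then
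\[
|\partial_x^j\log H|\le C\rho^{-j}(1+\xi^2)\quad(j=1,2,3),\qquad|\partial_t\log H|\le Ct^{-2}.
\]
This proves \eqref{Q1}. After division by $Q$, the left sides of \eqref{Q2} and \eqref{Q3} are polynomials in $m$ and the derivatives of $\log Q$. Replacing $Q$ by $H$ changes them by $O(t^3)(\rho^{-2}+t^{-2})=o(W)$. Likewise $Q_x/Q$ changes by $o(1)$, and $Q/H\to1$ and $B/H\to1$. All these limits are uniform as $T\to0$. So it suffices to prove the remaining estimates with $H$ in place of $Q$ and $B$.

We now use $\rho$ as the space variable. Put
\[
g=\frac{G_\rho}G=-\frac2\rho-\frac\rho{2t},\qquad\theta=\frac{G_t}G=\frac2t+\frac{\rho^2}{4t^2}.
\]
Direct computation gives
\begin{gather*}
\frac{G_{\rho t}}G=-\frac{\rho^3}{8t^3}-\frac\rho{t^2}-\frac4{\rho t},\qquad
\frac{G_{\rho\rho}}G=\frac{\rho^2}{4t^2}+\frac3{2t}+\frac6{\rho^2},\\
\frac{G_{\rho\rho\rho}}G=-\frac{\rho^3}{8t^3}-\frac{3\rho}{4t^2}-\frac6{\rho t}-\frac{24}{\rho^3}.
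\end{gather*}
Hence, if $H$ is a constant multiple of $Ge^k$, the quotient $J=(H_{\rho t}-H_{\rho\rho\rho})/H$ equals
\begin{equation}\label{J}
\begin{aligned}
J={}&-\frac\theta\rho+\frac4{\rho t}+\frac{24}{\rho^3}
-k_\rho\Big(\frac{\rho^2}{2t^2}+\frac5{2t}+\frac{18}{\rho^2}\Big)+k_{\rho t}+k_t(g+k_\rho)\\
&-3g(k_\rho^2+k_{\rho\rho})-(k_\rho^3+3k_\rho k_{\rho\rho}+k_{\rho\rho\rho}).
\end{aligned}
\end{equation}

\smallskip
\emph{Step 3. The region $x\le-1/2$.}
Here $\partial_x=\partial_\rho$ and $k=-M\rho$. Since $g<0$, \eqref{J} gives
\[
J\ge-\frac\theta\rho+\frac4{\rho t}+\frac{24}{\rho^3}+M\theta.
\]
Both $m$ and $H_x/H$ are at most $1-1/\rho$, and $H_t/H=\theta>0$. The left sides of \eqref{Q2} and \eqref{Q3} for $H$ are therefore at least
\[
H\Big((M-1)\theta+\frac4{\rho t}+\frac{24}{\rho^3}\Big)\ge\frac{HW}8.
\]

\smallskip
\emph{Step 4. The region $x\ge1/2$.}
Here $\partial_x=-\partial_\rho$, $k=M\rho-At/\rho^2$ and $t\le\rho^2/\Lambda^2$. We have $k_\rho=M+2At/\rho^3$ and $k_t=-A/\rho^2$. The leading contributions of $k$ to \eqref{J} are
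\[
-k_\rho\,\frac{\rho^2}{2t^2}=-\frac{M\rho^2}{2t^2}-\frac A{\rho t},\qquad k_tg=\frac A{2\rho t}+\frac{2A}{\rho^3}.
\]
Each remaining contribution is $O_A(\rho^{-3})$ if it does not contain $M$, and $O_{A,M}(t^{-1})$ if it does. Also $0<m\le1/\rho+At/\rho^3$ and $H_t/H\le\theta$, so
\[
\frac{mH_t}H\le\frac\theta\rho+\frac A{4\rho t}+\frac{2A}{\rho^3}.
\]
Combining these facts, we obtain
\[
\frac{H_{xt}-H_{xxx}-mH_t}H=-J-\frac{mH_t}H
\ge\frac{M\rho^2}{2t^2}+\Big(\frac A4-4\Big)\frac1{\rho t}-\frac{C_A}{\rho^3}-\frac{C_{A,M}}t.
\]
We have $A/4-4\ge2$ and $1/(\rho t)\ge\Lambda^2\rho^{-3}$. For $\Lambda^2\ge C_A+1$, the right side is at least $W/2-C_{A,M}/t$. By \eqref{negl} this exceeds $W/4$ for small $T$, which proves \eqref{Q2}. Finally, for $\Lambda^2\ge3A$ and small $T$,
\[
\frac{H_x}H-m\ge\frac\rho{2t}+\frac1\rho-M-\frac{3At}{\rho^3}\ge\frac\rho{4t}.
\]
This proves \eqref{Q4} and \eqref{Q5}.
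\end{proof}

\subsection{Verification of the barrier}

\begin{proof}[Proof of Proposition \ref{prop barrier}]
Put $(\lambda,\zeta)=(q/Q,0)$ in the first case of \eqref{phi}, and $(\lambda,\zeta)=(1,q-Q)$ in the second. In both cases $D\lambda=0$ and $D\zeta=m\zeta$, so
\begin{equation}\label{leaves}
\varphi=\lambda Q_x+\zeta m,\qquad D\varphi=\lambda Q_{xx}+\zeta m_1,\qquad D^2\varphi=\lambda Q_{xxx}+\zeta m_2.
\end{equation}
In the two cases respectively, $\varphi_t-D^2\varphi$ equals
\[
\lambda\,(Q_{xt}-Q_{xxx}-Q_xQ_t/Q)\qquad\text{and}\qquad Q_{xt}-Q_{xxx}-mQ_t+\zeta(m_t-m_2).
\]
Negative values of $\zeta$ occur only for $x>x_*$. There $\lambda=1$, $|\zeta|\le Q\le B$ and $\xi\ge\Lambda$, so Lemma \ref{lem m} gives $|\zeta|(m_t-m_2)\le2A\Lambda^{-2}BW$. For large $\Lambda$, Lemmas \ref{lem m} and \ref{lem Q} thus yield in all cases
\begin{equation}\label{gain}
\varphi_t-D^2\varphi\ge c\lambda BW+|\zeta|\big(\rho^{-3}+A^{1/3}\rho^{-2}\big).
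\end{equation}

To estimate the right side of \eqref{barrier}, let $\alpha=\lambda B/\rho^2$ and $\beta=|\zeta|/\rho^2$. We claim that
\begin{equation}\label{small}
\alpha(1+\xi^2)^5+\beta\le C\sigma.
\end{equation}
If $\xi\ge1$, the bound on $\alpha$ follows from $B\le C\sigma G(\rho,t)=C\sigma\rho^2\xi^{-4}e^{-\xi^2/4}$. If $\xi<1$, then $x\le-1/2$, and $\lambda B\le2\lambda Q\le2q\le8\sigma\rho^2$. The bound on $\beta$ follows from $|\zeta|\le q+\lambda B$. This proves \eqref{small}.

By \eqref{leaves}, \eqref{Q1} and Lemma \ref{lem m},
\[
|\varphi|\le C\sigma\rho,\qquad|\varphi|+|D\varphi|\le C\big(\alpha(1+\xi^2)^2+\beta\big),\qquad|D^2\varphi|\le\frac C\rho\big(\alpha(1+\xi^2)^3+\beta\big).
\]
By \eqref{small}, the product of the last two bounds is at most $C\sigma(\alpha+\beta)/\rho$. The right side of \eqref{barrier} is therefore at most
\begin{equation}\label{loss}
CC_0\left[\lambda B\Big(\frac{\rho^2}{t^2}+\frac1{\rho^2}+\frac\sigma{\rho^3}\Big)+|\zeta|\Big(\frac1{\rho^2}+\frac\sigma{\rho^3}\Big)\right].
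\end{equation}
The constants $c$ and $C$ in \eqref{gain} and \eqref{loss} are absolute. We choose $A$ with $A^{1/3}\ge CC_0$, then $\Lambda$ as required above, then $M$ large, $\sigma$ small, and finally $T$ small. In view of \eqref{negl}, the expression \eqref{loss} is then strictly less than the right side of \eqref{gain}. This proves \eqref{barrier}, including on both sides of the crease.

For small $\sigma$ we have $q<\delta$ and $|\varphi|\le\delta/2$ in $\Omega$. The function $\varphi$ extends continuously to $q=0$, with value $0$ for $x\le x_*$ and $Q_x-mQ$ for $x\ge x_*$. As $t\to0$, it tends to $2xq/(1-x^2)$ locally uniformly in $|x|<1$. The bound $|\varphi|\le C\sigma\rho$ gives continuity at $|x|=1$, with value $0$. Thus $\varphi$ is a barrier and (i) holds. Property (ii) follows from \eqref{Q4}.

For $x\ge1/2$ we have $m\ge1/(2s)$, so \eqref{Q5} gives
\[
\varphi\ge\frac q{2s}+\frac{cQ_2s}t\ge c\sqrt{qQ_2/t}.
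\]
Where $q=\sigma r^2s^2$, the term $q/(2s)$ alone is at least $\frac12\sqrt{\sigma q}$. Where $s=\Lambda\sqrt t$, we have $Q_2/t\ge\sigma\Lambda^{-2}e^{-2-2M-\Lambda^2/4}$. This proves (iii), with $\kappa$ independent of $t$ and $v$.
\end{proof}

\section{Application to fattening}\label{sec:fat}

We fix adapted coordinates on a box $[-3,3]\times[-\delta,\delta]^2$, such that every segment of length at most $6$ in the box has adapted coordinates. In $\H$ we use $(x,y,xy/2-z)$. In $\M$, Lemma \ref{lem coord} provides such a box in any prescribed open set, after we multiply the metric by a large constant. This changes \eqref{mcf} only by a scaling of time, and it does not change the lines as sets. We take $\delta$ so small that the $y$-segments in the box have length at most $6$. Every segment used below has length at most $6$.

Let $U=[-2,2]\times[-\delta,\delta]^2$ and let $F_b$ be given by \eqref{Fb}. The reflection
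\begin{equation}\label{refl}
(x,y,q)\mapsto(-x,y,-q)
\end{equation}
preserves $F_b$ and takes adapted coordinates to adapted coordinates. We consider subsolutions $u$ satisfying one of the following conditions.
\begin{enumerate}
\item[(In)] $u(\cdot,0)\le0$ on $U\cap\{F_b\le0\}$, and $u(\cdot,0)<0$ on $U\cap\{F_b<0\}$.
\item[(Out)] $u(\cdot,0)\le0$ on $U\cap\{F_b\ge0\}$, and $u(\cdot,0)<0$ on $U\cap\{F_b>0\}$.
\end{enumerate}

\subsection{Pinned sets}
We say that $P\subset U$ is \emph{pinned} if $u\le0$ on $P\times[0,t_0)$ for some $t_0>0$. Compact subsets of $\{u(\cdot,0)<0\}$ are pinned, by upper semicontinuity. By Lemma \ref{lem seg}, a union of segments contained in $\{u(\cdot,0)\le0\}$ is pinned whenever the set of their endpoints is pinned.

We will use the lines that cross the $x$-axis. Let $\gamma_{x_0,\mu}$ be the line through $(x_0,0,0)$ tangent to $\partial_y+\mu\partial_x$. Near this point it can be parametrized by $y$. Since $dq=y\,dx$, it satisfies
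\begin{equation}\label{fan}
x=x_0+\mu y+O(y^2),\qquad q=\tfrac12\mu y^2+O(|y|^3),
\end{equation}
locally uniformly in $(x_0,\mu)\in(-2,2)\times\R$. The map $(x_0,\mu)\mapsto(x,2q/y^2)$ depends smoothly on $y$ and is the identity at $y=0$. The inverse function theorem gives the following.
\begin{enumerate}
\item[(F)] If $(x,2q/y^2)$ lies in a given compact subset of $(-2,2)\times\R$ and $y\ne0$ is small enough, then $(x,y,q)$ lies on a line $\gamma_{x_0,\mu}$ with $(x_0,\mu)=(x,2q/y^2)+O(|y|)$.
\end{enumerate}

\begin{prop}[The closed inner region stays attached]\label{prop in}
Let $b>0$ and let $u$ be a subsolution satisfying {\rm(In)}. Then, for some $y_0>0$, the set
\[
\{|x|\le1/4,\ -y_0\le y<0,\ |q|\le y^2/4\}
\]
is pinned.
\end{prop}
\begin{proof}
By \eqref{fan}, $F_b=(3\mu+b)y^2+O(|y|^3)$ along $\gamma_{-1,\mu}$. For $\mu=-b$ we get a segment through $(-1,0,0)$ on which $F_b<0$ except at that point. Hence $(-1,0,0)$ is pinned, and by \eqref{refl} so is $(1,0,0)$. As $F_b=0$ on $S$, the segment $S$ is pinned.

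For $|x_0|\le1/2$ and $|\mu|\le1$ we have $F_b=(1-x_0^2)y+O(y^2)$ along $\gamma_{x_0,\mu}$. This is negative for $-y_0\le y<0$ if $y_0$ is small. Each of the arcs $-y_0\le y\le0$ has one endpoint on $S$ and the other in a fixed compact subset of $\{F_b<0\}$. Their union is therefore pinned. By (F), it contains the stated set when $y_0$ is small.
\end{proof}

The next lemma supplies the boundary conditions for the barrier. It is the step that requires $b$ to be large.

\begin{lem}[Pinned sets in the outer region]\label{lem out}
Given $\sigma\in(0,\delta)$ and $\kappa>0$, there exists $b_0$ with the following property. If $b\ge b_0$ and $u$ is a subsolution satisfying {\rm(Out)}, then the following subsets of $U$ are pinned:
\begin{align*}
P_1&=\{|y|=\delta\},&P_2&=\{|x|\le1,\ q=0,\ y\ge0\},\\
P_3&=\{-1\le x\le\tfrac12,\ q=\sigma(1-x^2)^2\},&P_4&=\{\tfrac12\le x\le1,\ q\ge0,\ y\ge\kappa\sqrt q\}.
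\end{align*}
\end{lem}
\begin{proof}
In $U$ we have $|(1-x^2)y-2xq|\le5\sqrt{y^2+q^2}$. Thus $F_b>0$ where $|y|>5/b$, and $P_1$ is pinned for $b>5/\delta$.

On the $y$-segments through $(\pm1,0,0)$ we have $F_b=by^2$. Hence these two points are pinned, and so is $S$. The set $P_2$ consists of $y$-segments from $S$ to $P_1$ on which $F_b\ge0$, so it is pinned.

On $P_3$, minimization in $y$ gives
\[
F_b\ge bq^2-2xq-\frac{(1-x^2)^2}{4b}=q\Big(bq-2x-\frac1{4b\sigma}\Big).
\]
Let $b\sigma\ge4$. The last factor is positive for $x\le-1/2$. It is also positive for $|x|\le1/2$, where $bq\ge9/4$. Since $P_3$ is a union of $y$-segments with endpoints in $P_1$, it is pinned.

To treat $P_4$, first consider its points with $y=\kappa\sqrt q>0$. At these points $2q/y^2=2\kappa^{-2}$. By (F) there is $y_1>0$, independent of $b$, such that each of them with $y\le y_1$ lies on a line $\gamma_{x_0,\mu}$ with $\kappa^{-2}\le\mu\le3\kappa^{-2}$ and $x_0\geq 0$. For small $y_1$, the coordinate $x$ increases along the arc $0\le y\le y_1$ of this line. So $x_0\le1$, and the arc starts on $S$. On the arc we have $0\le x\le1+C_\kappa y$ and $|q|\le C_\kappa y^2$, whence $F_b\ge(b-C_\kappa)y^2\ge0$ for large $b$. For $b>5/y_1$ the set $U\cap\{y\ge y_1\}$ is pinned. Hence the union of the arcs is pinned, and with it all of $P_4\cap\{y=\kappa\sqrt q\}$. Finally, $P_4$ consists of $y$-segments from this surface to $P_1$. On them $F_b\ge(b\kappa^2-2)q\ge0$ for large $b$, so $P_4$ is pinned.
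\end{proof}

\subsection{Formation and detachment of a cusp}
We fix the parameters of Proposition \ref{prop barrier} and then $b_0$ as in Lemma \ref{lem out}. We choose them so that they also serve for the reflected coordinates \eqref{refl}.

\begin{prop}[Formation of a cusp]\label{prop cusp}
Let $b\ge b_0$ and let $u$ be a subsolution satisfying {\rm(Out)}. Then, for all small $t>0$,
\[
u(x,y,q,t)\le0\qquad\text{if}\quad|x|\le t,\quad|q|\le e^{-1/t},\quad-e^{-1/t}\sqrt{|q|}\le y\le\delta.
\]
\end{prop}
\begin{proof}
Decrease $T$ so that $u\le0$ on $(P_1\cup\dots\cup P_4)\times[0,T)$. We check the hypothesis of Lemma \ref{lem graph} for the barrier \eqref{phi}, using (i)--(iii) of Proposition \ref{prop barrier}. The points of $\mathcal B$ with $y=\delta$ lie in $P_1$. Those with $t=0$ satisfy $F_b\ge0$ by (i). Those with $q=0$, which include those with $x=-1$, lie in $P_2$ by (ii). Those with $q=\sigma(1-x^2)^2$ and $x\le1/2$ lie in $P_3$. The remaining points over $\partial\Omega$ lie in $P_4$ by (iii). Thus $u\le0$ on $\mathcal B$, for every $v\in[-1,1]$ and with the same $T$.

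Now let $t$ be small, $|x|\le t$ and $0<q\le e^{-1/t}$, so that $(x,q,t)\in\Omega$. By \eqref{omega}, $|\log\omega+v|\le1/2+o(1)$. Also $\sqrt{Q_1}\ge c_{\sigma,M}\,t\,e^{-1/(8t)}$. Hence $V(x,t)<0$ for $v=-1$, while $V(x,t)>e^{-1/(2t)}\ge\sqrt q$ for $v=1$. Choose $v$ with $V(x,t)=\sqrt q$. Then $q=Q(x,t)$, and \eqref{Vx} gives
\[
\varphi(x,q,t)=Q_x=2\sqrt q\,V_x\le-e^{-1/t}\sqrt q.
\]
This proves the claim for $q>0$. The case $q<0$ follows by \eqref{refl}, and the case $q=0$ is covered by $P_2$.
\end{proof}

Near the midpoint of $S$, the set $\{u>0\}$ is thus confined to a cusp with edge $S$. A second barrier removes the edge.

\begin{prop}[Detachment from the segment]\label{prop out}
Under the assumptions of Proposition \ref{prop cusp}, for all small $t>0$ we have $u(\cdot,t)\le0$ on the coordinate ball of radius $e^{-5/t}$ about the origin.
\end{prop}
\begin{proof}
Let $\vep\in(0,1)$ be a small constant, to be chosen depending only on $C_0$. For small $\tau>0$ put
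\[
a=e^{-2/\tau},\qquad h(x,t)=\vep a\Big(\frac{\tau^2}4-x^2-(t-\tau)^2\Big).
\]
We define a new domain and a new function by
\[
\Omega=\{h>0,\ |q|<h^2\},\qquad\varphi=-\frac a2\Big(h+\frac{q^2}{h^3}\Big).
\]
The function $\varphi$ extends continuously to $\ol\Omega$, with $\varphi=-a\sqrt{|q|}$ on $\partial\Omega$. In $\ol\Omega$ we have $|x|\le\tau/2\le t\le3\tau/2$ and $|q|\le a\le e^{-1/t}$. Proposition \ref{prop cusp} therefore gives the boundary conditions of Lemma \ref{lem graph}, with $T=2\tau$.

It remains to check \eqref{barrier}. Put $\vartheta=q/h^2\in(-1,1)$. Then
\begin{gather*}
\varphi=-\tfrac12ah(1+\vartheta^2),\qquad\varphi_q=-\frac{a\vartheta}h,\qquad\varphi_{qq}=-\frac a{h^3},\qquad\varphi_{xq}=\frac{3a\vartheta h_x}{h^2},\\
(\varphi_x,\varphi_t)=-\tfrac12a(1-3\vartheta^2)(h_x,h_t),\qquad\varphi_{xx}=-\tfrac12a(1-3\vartheta^2)h_{xx}-\frac{6a\vartheta^2h_x^2}h.
\end{gather*}
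We have $h\le\vep a$, hence $a^2\le\vep a^3/h$. Also $|h_x|,|h_t|,|h_{xx}|\le2\vep a$. In the expansion
\[
D^2\varphi=\varphi^2\varphi_{qq}+\varphi\varphi_q^2+\varphi_{xx}+2\varphi\varphi_{xq}+\varphi_x\varphi_q,
\]
the first term is at most $-a^3/(4h)$ and the second is nonpositive. The other three terms and $\varphi_t$ are $O(\vep a^3/h)$. Moreover $|\varphi|+|D\varphi|\le Ca^2$ and $|D^2\varphi|\le Ca^3/h$. Thus, with absolute constants $C$,
\[
\varphi_t-D^2\varphi\ge\Big(\frac14-C\vep\Big)\frac{a^3}h,\qquad
(|\varphi|+|D\varphi|)(1+|D^2\varphi|)\le C(\vep+a^2)\frac{a^3}h.
\]
So $\varphi$ is a barrier when $\vep$ and $\tau$ are small.

At $t=\tau$ and $|x|\le\tau/4$ we have $h\ge h_0:=\vep a\tau^2/8$. Lemma \ref{lem graph} gives $u(\cdot,\tau)\le0$ on
\[
\{|x|\le\tau/4,\ |q|\le h_0^2,\ -ah_0/2\le y\le\delta\}.
\]
For small $\tau$ this set contains the ball of radius $e^{-5/\tau}$ about the origin.
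\end{proof}

\subsection{Proofs of the main results}
Define $E_b$ by the inequality in \eqref{Eb}, read in the adapted coordinates. We increase $b_0$ so that $\ol{E_b}$ lies in the interior of the box for $b\ge b_0$. The identity
\[
(2by+1-x^2)^2+(2bq-2x)^2-(1+x^2)^2=4bF_b
\]
shows that $U\cap E_b=U\cap\{F_b<0\}$ and $U\setminus\ol{E_b}=U\cap\{F_b>0\}$.

\begin{proof}[Proof of Theorem \ref{main}]
The subsolution $u$ satisfies (In), and the subsolution $-u$ satisfies (Out). By Propositions \ref{prop in} and \ref{prop out}, for all small $t>0$,
\begin{equation}\label{fat}
u(\cdot,t)=0\quad\text{on}\quad\{x^2+y^2+q^2\le e^{-10/t},\ y<0,\ |q|\le y^2/4\}.
\end{equation}
This set contains the coordinate ball of radius $e^{-11/t}$ about $(0,-\frac12e^{-5/t},0)$. The change from $(x,y,q)$ to $(x,y,z)$ is locally bi-Lipschitz, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
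We may assume that $O$ is a coordinate ball that $\partial E_0$ cuts into two half-balls. Place the box in $O\setminus\ol{E_0}$. Join $\partial E_0$ to the tip $x=5/2$ of $E_b$ by an embedded arc in $O$ whose interior avoids $\ol{E_0}\cup\ol{E_b}\cup U$. Let $\tilde E_0$ be the union of $E_0$, $E_b$ and a thin tube about this arc, with the junctions smoothed away from $U$. This is a boundary connected sum of $E_0$ with a ball, so it is obtained from $E_0$ by an isotopy supported in $O$. As $\tilde E_0$ coincides with $E_b$ near $U$, we again obtain \eqref{fat}. Undoing the scaling of time changes only the constant in the exponent.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Part (a) follows from the implicit function theorem and Theorem \ref{main}.

For (b), the form \eqref{sub} of the definition and the chain rule show that $\theta(u)$ is a solution whenever $\theta$ is smooth with $\theta'>0$. By stability \cite[Section 6]{CIL}, the same holds for every continuous nondecreasing $\theta$. The solutions $\min\{ku_+,1\}$ increase to the indicator function of $\{u>0\}$ as $k\to\infty$, and their relaxed limits are its two semicontinuous envelopes. This indicator function is thus a discontinuous solution, and hence so is that of $\{u\le0\}$. The same argument for $-u$ treats $\{u<0\}$. By the continuity of $u$, in both cases the envelopes at $t=0$ are the indicator functions of $E_b$ and $\ol{E_b}$. The two solutions differ on $\Gamma_t$.
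\end{proof}

\begin{rmk}[Other notions of solution]
The proofs use only upper semicontinuous subsolutions. Theorems \ref{main} and \ref{main2} therefore hold for discontinuous solutions that are continuous at $t=0$. They also hold for the definition of solution in \cite{CC}, which differs from Definition \ref{def sol} only where $\nabla_H\psi=0$. At such points it bounds $\psi_t$ by twice the positive part of the largest eigenvalue of $(\nabla_H^2\psi)^\star$, and this suffices in Lemmas \ref{lem seg} and \ref{lem graph}.
\end{rmk}

\begin{rmk}[Other initial surfaces]
Propositions \ref{prop in} and \ref{prop out} may be applied with different values of $b$. Thus \eqref{fat} holds for any initial set that contains $U\cap\{F_{b'}<0\}$ and whose exterior contains $U\cap\{F_b>0\}$, where $b'\ge b\ge b_0$. All these surfaces contain a segment. A closed real-analytic surface in $\H$ cannot contain one, and our argument does not decide whether such a surface can fatten.
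\end{rmk}

\begin{thebibliography}{99}

\bibitem{BK} R. H. Bamler and B. Kleiner, \emph{On the multiplicity one conjecture for mean curvature flows of surfaces}, arXiv:2312.02106.

\bibitem{BSS} G. Barles, H. M. Soner and P. E. Souganidis, \emph{Front propagation and phase field theory}, SIAM J. Control Optim. 31 (1993), 439--469.

\bibitem{BC} E. Baspinar and G. Citti, \emph{Uniqueness of viscosity mean curvature flow solution in two sub-Riemannian structures}, SIAM J. Math. Anal. 51 (2019); arXiv:1610.06031.

\bibitem{BDU} M. Bertsch, R. Dal Passo and M. Ughi, \emph{Nonuniqueness of solutions of a degenerate parabolic equation}, Ann. Mat. Pura Appl. 161 (1992), 57--81.

\bibitem{BFF} G. Bombardieri, M. Fogagnolo and V. Franceschi, \emph{Mean-convex horizontal mean curvature flow in the Heisenberg group}, arXiv:2610.38929.

\bibitem{CC} L. Capogna and G. Citti, \emph{Generalized mean curvature flow in Carnot groups}, Comm. Partial Differential Equations 34 (2009), 937--956.

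\bibitem{CNP} A. Cesaroni, M. Novaga and P. Pozzi, \emph{A semi-discrete scheme for horizontal mean curvature flow in the Heisenberg group}, arXiv:2610.20054.

\bibitem{CGG} Y.-G. Chen, Y. Giga and S. Goto, \emph{Uniqueness and existence of viscosity solutions of generalized mean curvature flow equations}, J. Differential Geom. 33 (1991), 749--786.

\bibitem{CS} G. Citti and A. Sarti, \emph{A cortical based model of perceptual completion in the roto-translation space}, J. Math. Imaging Vision 24 (2006), 307--326.

\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992), 1--67.

\bibitem{DL} R. Dal Passo and S. Luckhaus, \emph{A degenerate diffusion problem not in divergence form}, J. Differential Equations 69 (1987), 1--14.

\bibitem{DDR} N. Dirr, F. Dragoni and M. von Renesse, \emph{Evolution by mean curvature flow in sub-Riemannian geometries: a stochastic approach}, Commun. Pure Appl. Anal. 9 (2010), 307--326.

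\bibitem{ES} L. C. Evans and J. Spruck, \emph{Motion of level sets by mean curvature. I}, J. Differential Geom. 33 (1991), 635--681.

\bibitem{FLM} F. Ferrari, Q. Liu and J. J. Manfredi, \emph{On the horizontal mean curvature flow for axisymmetric surfaces in the Heisenberg group}, Commun. Contemp. Math. 16 (2014); arXiv:1210.1086.

\bibitem{Gi} E. Giroux, \emph{Structures de contact en dimension trois et bifurcations des feuilletages de surfaces}, Invent. Math. 141 (2000), 615--689.

\bibitem{Gr} M. A. Grayson, \emph{The heat equation shrinks embedded plane curves to round points}, J. Differential Geom. 26 (1987), 285--314.

\bibitem{IW} T. Ilmanen and B. White, \emph{Fattening in mean curvature flow}, arXiv:2406.18703.

\bibitem{Ke} D. Ketover, \emph{Self-shrinkers whose asymptotic cones fatten}, arXiv:2407.01240.

\bibitem{KLZZ} A. Kijowski, Q. Liu, Y. Zhang and X. Zhou, \emph{A second-order operator for horizontal quasiconvexity in the Heisenberg group and application to convexity preserving for horizontal curvature flow}, arXiv preprint, December 2023.

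\bibitem{Me} G. Mercier, \emph{Mean curvature flow with obstacles: a viscosity approach}, arXiv:1409.7657.

\end{thebibliography}

\end{document}
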